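\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{exa}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\sF}{\mathscr F}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{\bf A short proof of the gradient type formula for BSDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fan, R\"ockner and Zhang showed that a Bismut formula for a forward SDE yields a gradient type formula for the associated backward stochastic differential equation (BSDE), both for Lipschitz and for merely measurable terminal functions. We give a short proof of their theorem, based on the Markov property and the $L^2$ stability estimate for BSDEs. It uses no smoothing of the coefficients, no linearized BSDE and no Malliavin calculus. Several of the original hypotheses turn out to be unnecessary, and a version of the formula remains true when the weights are not integrable in time.
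\end{abstract}

\section{Introduction}

Let $W$ be an $m$-dimensional Brownian motion on $(\Omega,\sF,\P)$, with augmented natural filtration $(\sF_r)_{r\in[0,T]}$. For $(t,x)\in[0,T]\times\R^d$ and $s\in[t,T]$, consider the decoupled forward-backward SDE (FBSDE)
\begin{align}
X_s^{t,x}&=x+\int_t^s b(r,X_r^{t,x})\dd r+\int_t^s\sigma(r,X_r^{t,x})\dd W_r,\label{SDE}\\
Y_s^{t,x}&=g(X_T^{t,x})+\int_s^T f(r,\Theta_r^{t,x})\dd r-\int_s^T Z_r^{t,x}\dd W_r.\label{BSDE}
\end{align}
The coefficients are deterministic Borel functions, and $\Theta^{t,x}=(X^{t,x},Y^{t,x},Z^{t,x})$ takes values in $\R^d\times\R^l\times(\R^l\otimes\R^m)$.

A gradient type formula expresses the derivative of $Y_s^{t,x}$ in $x$ through $g$, $f$ and certain random weights, with no derivative of $g$ or $f$. For non-degenerate $\sigma$, such formulas are due to Ma and Zhang \cite{MZ} and to Fuhrman and Tessitore \cite{FT02}, who differentiate the BSDE for smooth data and use Malliavin's integration by parts. J.~Zhang \cite{Z} treated discontinuous $g$ and a class of degenerate equations.

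Fan, R\"ockner and S.-Q.~Zhang \cite{FRZ} proved a general theorem in which non-degeneracy is replaced by an abstract Bismut formula for $X$. Their proof has three parts. The forward formula is extended to conditional expectations of measurable functions, under two continuity hypotheses on the weights. The identity $Z=\nabla u\,\sigma$, where $u(t,x)=Y_t^{t,x}$, is established for smooth $f$ and $g$ by differentiating the BSDE and approximating $b$ and $\sigma$. The smoothness is then removed by two more approximation arguments, one for each class of terminal functions. We know of no other proof at this level of generality.

Our purpose is to prove the whole of that theorem directly (Theorem \ref{main} and Remark \ref{compare}). We work with the decomposition
\begin{equation}\label{idea}
Y_s^{t,x}=\E\big[u(a,X_a^{t,x})\,\big|\,\sF_s\big]+\E\Big[\int_s^a f(r,\Theta_r^{t,x})\dd r\,\Big|\,\sF_s\Big],\qquad s<a<T,
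\end{equation}
and three observations.

$\bullet$ By the stability estimate, the increments in $x$ of the last term carry a factor $\sqrt{a-s}$. They can therefore be absorbed, which shows that $u(a,\cdot)$ is locally Lipschitz even for measurable $g$.

$\bullet$ For the same reason, the derivative of $Y_s^{t,x}$ is the limit, as $a\downarrow s$, of the derivative of the first term. Only the forward formula for continuous functions is needed to compute it.

$\bullet$ To put this limit in its final form, one does not have to identify $Z$. It suffices that $Z_r$ is some function of $X_r$ of polynomial growth, and this follows from the Lipschitz bound on $u$.

Several ingredients have precedents. The framework, and the use of the Markov property in Proposition \ref{forward}\,(1), come from \cite{FRZ}. Comparing $Y$ with the linear term in \eqref{idea} is the linearization used for time regularity in \cite{GM,GGG}; for splitting the time integral in gradient estimates, see also \cite{CD,Z}. The absorption of a weighted supremum appears in \cite[Theorem 3.2]{Z} and in \cite{FRZ}, where it is applied to gradients of approximate solutions. We apply it to increments of the solution itself, for which the supremum is automatically finite. Reading $Z$ from the small increments of $u(r,X_r)$ is in the spirit of the covariation arguments of \cite{FT05,GR}, and the local expansion of a stochastic integral is classical, see \cite{I}.

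Section 2 treats the forward process, then states and proves the main result, and ends with an example. Section 3 contains the proofs of two auxiliary lemmas. Apart from textbook stochastic calculus, we quote only the well-posedness and the $L^2$ estimates for Lipschitz BSDEs, recalled in \eqref{stab}.

\medskip
\noindent{\bf Notation.}

$\bullet$ $\|\cdot\|_p$ is the norm of $L^p=L^p(\P)$. For a family of random variables $F(x)$, we write $\nabla_vF(x)$ for the limit of $\ep^{-1}(F(x+\ep v)-F(x))$ as $\ep\downarrow0$, in the space indicated.

$\bullet$ $\sF_a^t$ is the completed $\sigma$-field generated by $W_r-W_t$, $r\in[t,a]$. We put $\E_a=\E[\,\cdot\,|\sF_a^t]$, where $t$ is the initial time under consideration, and $P_{a,r}\phi(y)=\E\phi(X_r^{a,y})$.

$\bullet$ $\rho_N(x,y)=(1+|x|+|y|)^N|x-y|$. The constants $C$ and $N$ may increase from one occurrence to the next. Statements about scalar functions are applied to vector-valued ones componentwise.

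\section{Gradient type formulas for FBSDEs}

\subsection{The case of the forward process}

We make the following assumption on the forward equation.
\begin{enumerate}
\item[(C)] For every $(t,x)$, equation \eqref{SDE} has a pathwise unique strong solution, and $\sup_r\|\sigma(r,\cdot)\|$ has polynomial growth. There are $\sF_r^t$-measurable random matrices $\nabla X_r^{t,x}$ such that $\nabla_vX_r^{t,x}=(\nabla X_r^{t,x})v$ in $L^2$ for all $v\in\R^d$, and for every $k\ge1$,
\begin{equation}\label{mom}
\sup_{0\le t\le r\le T}\big(\|X_r^{t,x}\|_k+\|\nabla X_r^{t,x}\|_k\big)\le C_k(1+|x|)^{N_k},\qquad x\in\R^d.
\end{equation}
\end{enumerate}
By the Yamada--Watanabe theorem \cite[Chapter 21]{K}, every solution on $[a,T]$ is one and the same Borel function of its initial value and of the increments of $W$ after time $a$. Thus $X^{a,y}$ can be taken jointly measurable in $(y,\omega)$, and we have the usual flow and Markov properties
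\begin{equation}\label{flow}
X_r^{t,x}=X_r^{a,y}\big|_{y=X_a^{t,x}},\qquad \E_a\phi(X_r^{t,x})=P_{a,r}\phi(X_a^{t,x}),\qquad t\le a\le r.
\end{equation}

The next two assumptions concern the Bismut formula. The second refers to a fixed pair $(t,s)$ with $0\le t\le s<T$.
\begin{enumerate}
\item[(B1)] For $0\le a<r\le T$ there are integrable $\sF_r^a$-measurable random vectors $M_r^a(y)$, $y\in\R^d$, such that for all $\psi\in C_c^\infty(\R^d)$ we have $P_{a,r}\psi\in C^1(\R^d)$ and
$$\nabla P_{a,r}\psi(y)=\E\big[\psi(X_r^{a,y})M_r^a(y)\big].$$
\item[(B2)] For each $r\in(s,T]$, the function $K(t,s,r,x):=\|M_r^s(X_s^{t,x})\|_2$ is locally bounded in $x$, and for all $x\in\R^d$ and $\psi\in C_c^\infty(\R^d)$,
$$\E_s\big[\psi(X_r^{t,x})M_r^s(X_s^{t,x})\big]=\E\big[\psi(X_r^{s,y})M_r^s(y)\big]\Big|_{y=X_s^{t,x}}.$$
\end{enumerate}
It is understood, here as in \cite{FRZ}, that $M_r^s(X_s^{t,x})$ is measurable in $(r,\omega)$, so that the formulas make sense. Put
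$$M_r^{t,s}(x,v)=\langle M_r^s(X_s^{t,x}),\nabla_vX_s^{t,x}\rangle .$$
H\"older's inequality gives, for $\xi\in L^4$,
\begin{equation}\label{holder}
\big\|\E_s[\xi M_r^{t,s}(x,v)]\big\|_1\le \|\xi\|_4\,K(t,s,r,x)\,\|\nabla_vX_s^{t,x}\|_4 .
\end{equation}

\begin{prp}\label{forward}
Assume (C), (B1) and (B2). Let $s<a\le T$ and $x,v\in\R^d$.

\noindent(1) If $\phi$ is continuous and has polynomial growth, then in $L^1$
\begin{equation}\label{lin}
\nabla_v\E_s\phi(X_a^{t,x})=\E_s\big[\phi(X_a^{t,x})M_a^{t,s}(x,v)\big].
\end{equation}
(2) If $r\in[a,T]$ and $\xi\in L^4$ is a Borel function of $X_r^{t,x}$, then
\begin{equation}\label{swap}
\E_s\big[(\E_a\xi)\,M_a^{t,s}(x,v)\big]=\E_s\big[\xi\,M_r^{t,s}(x,v)\big].
\end{equation}
\end{prp}

The proof uses the following form of the chain rule.

\begin{lem}\label{chain}
Assume (C), and let $|\phi(x)-\phi(y)|\le L\rho_q(x,y)$ for all $x,y$. For every $k\ge1$ there are $C$ and $N$, depending only on $k$, $q$ and the constants in \eqref{mom}, such that
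\begin{equation}\label{lip}
\|\phi(X_r^{t,x})-\phi(X_r^{t,y})\|_k\le CL\rho_N(x,y),\qquad 0\le t\le r\le T,\quad x,y\in\R^d.
\end{equation}
If also $\phi\in C^1(\R^d)$, then $\nabla_v[\phi(X_r^{t,x})]=\langle\nabla\phi(X_r^{t,x}),\nabla_vX_r^{t,x}\rangle$ in $L^1$.
\end{lem}

\begin{proof}
We may take $k>1$. Let $\zeta$ be a bounded random vector with $\|\zeta\|_{k/(k-1)}\le1$. By (C), used in the directions $\pm(y-x)$, the function $\theta\mapsto\E\langle\zeta,X_r^{t,x+\theta(y-x)}\rangle$ is differentiable, and on $[0,1]$ its derivative is bounded by $C_k\rho_{N_k}(x,y)$. The mean value theorem and the supremum over $\zeta$ give \eqref{lip} for $\phi(x)=x$. The general case follows from H\"older's inequality and \eqref{mom}. If $\phi\in C^1$, the difference quotients converge in probability to the stated limit. They are bounded in $L^2$ by \eqref{lip}, so they converge in $L^1$.
\end{proof}

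\begin{proof}[Proof of Proposition \ref{forward}]
(1) First let $\phi\in C_c^\infty$ and $w=P_{s,a}\phi$. Then $w\in C^1$ by (B1), and $|w(y)-w(y')|\le C\rho_N(y,y')$ by \eqref{lip}. By Lemma \ref{chain}, $\E_s\phi(X_a^{t,x})=w(X_s^{t,x})$ has the derivative $\langle\nabla w(X_s^{t,x}),\nabla_vX_s^{t,x}\rangle$. By (B1) and (B2), this is the right-hand side of \eqref{lin}.

If $\phi$ is continuous and $|\phi|\le C(1+|\cdot|)^q$, cutting off and mollifying gives $\phi_n\in C_c^\infty$ with $|\phi-\phi_n|\le n^{-1}(1+|\cdot|)^{q+1}$. The $L^1$-valued functions $\theta\mapsto\E_s\phi_n(X_a^{t,x+\theta v})$ are differentiable, by \eqref{lin} in the directions $\pm v$. By \eqref{mom} and \eqref{holder}, they and their derivatives converge uniformly on $[-1,1]$ to the corresponding expressions with $\phi$. Hence \eqref{lin} passes to the limit.

(2) For $\psi\in C_c^\infty$, the function $P_{a,r}\psi$ is bounded and continuous, and
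$$\E_s\big[P_{a,r}\psi(X_a^{t,x})\big]=\E_s\psi(X_r^{t,x})\qquad\text{for all }x.$$
Differentiating both sides by (1) gives \eqref{swap} for $\xi=\psi(X_r^{t,x})$. Such variables are dense in $L^4(\sigma(X_r^{t,x}))$, and both sides of \eqref{swap} are continuous in $\xi$ by \eqref{holder}.
\end{proof}

\subsection{Main results}

On the generator we impose the standard condition.
\begin{enumerate}
\item[(A)] $f(r,x,y,z)$ is Lipschitz in $(x,y,z)$, uniformly in $r$, and $\sup_r|f(r,0,0,0)|<\infty$.
\end{enumerate}

\begin{thm}\label{main}
Let $0\le t\le s<T$ and $x,v\in\R^d$. Assume (C), (B1), (B2), (A) and one of the following conditions.

\noindent(1) $g$ is Lipschitz. In this case put $\beta=0$.

\noindent(2) $g$ is Borel and has polynomial growth, and there are $\beta\in[0,1)$, $C$ and $N$ with
\begin{equation}\label{rate}
\|M_r^a(y)\|_2\le C(r-a)^{-\beta}(1+|y|)^N,\qquad 0\le a<r\le T,\quad y\in\R^d.
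\end{equation}
Then $\nabla_vY_s^{t,x}$ exists in $L^p$ for every $p\in[1,\infty)$. If moreover
\begin{equation}\label{int}
\int_s^T(T-r)^{-\beta}K(t,s,r,x)\dd r<\infty,
\end{equation}
then
\begin{equation}\label{formula}
\nabla_vY_s^{t,x}=\E\Big[g(X_T^{t,x})M_T^{t,s}(x,v)+\int_s^Tf(r,\Theta_r^{t,x})M_r^{t,s}(x,v)\dd r\,\Big|\,\sF_s^t\Big],
\end{equation}
and the integral converges absolutely in $L^p$ for every $p\in[1,2)$.
\end{thm}

\begin{rem}\label{compare}
Theorem \ref{main} contains both parts of the main theorem of \cite[Section 2.2]{FRZ}. Hypothesis (C1) of that paper, with the growth bound on $\sigma$ assumed in each part, implies (C). Its hypothesis (H2) implies (B1), and its (A2) is (A). Its conditioning identity, assumed for all bounded Borel $\psi$, and its polynomial bound on $K(t,s,r,\cdot)$ imply (B2).

In part (1) of that theorem, $g$ is Lipschitz and $\int_s^T\sup_{|y-x|\le R}K(t,s,r,y)\dd r<\infty$ for some $R>0$. This gives our case (1) and \eqref{int}. In part (2), $g$ has polynomial growth and $K(t,s,r,y)\le C(r-s)^{-\beta}$ for all $t\le s<r$ and all $y$, with some $\beta<1$. After replacing $\beta$ by $\beta\vee0$, this gives \eqref{rate} and \eqref{int}.

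The other hypotheses of \cite{FRZ} are not needed. These include the approximation condition (C2) on $(b,\sigma)$, both continuity conditions (H3) on the weights together with the alternative regularity assumptions on $f$ and $g$, the continuity or boundedness of $\sigma$, and the linear growth of the moments of $X$ in part (2).
\end{rem}

The same proof gives two formulas which do not require \eqref{int}.

\begin{cor}\label{cor}
Assume (C), (B1), (A) and one of the conditions (1), (2) of Theorem \ref{main}.

\noindent(i) If (B2) holds for $(t,s)$, then, with the limit taken in $L^1$,
$$\nabla_vY_s^{t,x}=\E_s\big[g(X_T^{t,x})M_T^{t,s}(x,v)\big]+\lim_{a\downarrow s}\int_a^T\E_s\big[f(r,\Theta_r^{t,x})M_r^{t,s}(x,v)\big]\dd r .$$
(ii) If (B2) holds for $(t,t)$ and $t<s<T$, then
$$\nabla_v\E Y_s^{t,x}=\E\big[g(X_T^{t,x})\langle M_T^t(x),v\rangle\big]+\int_s^T\E\big[f(r,\Theta_r^{t,x})\langle M_r^t(x),v\rangle\big]\dd r .$$
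\end{cor}

\subsection{Proof of the main result}

We first recall the basic facts on Lipschitz BSDEs (\cite{PP} and \cite[Section 2.1]{EPQ}). Let $[a,a']\subset[0,T]$. Let $\mathcal H$ be the separable Hilbert space of pairs $(\xi,U)$, with $\xi$ an $\sF_{a'}$-measurable $\R^l$-valued variable and $U$ a progressive $\R^d$-valued process, normed by $\|(\xi,U)\|_{\mathcal H}^2=\|\xi\|_2^2+\int_a^{a'}\|U_r\|_2^2\dd r$. Under (A), for $(\xi,U)\in\mathcal H$ the equation
\begin{equation}\label{gen}
Y_r=\xi+\int_r^{a'}f(\theta,U_\theta,Y_\theta,Z_\theta)\dd\theta-\int_r^{a'}Z_\theta\dd W_\theta,\qquad r\in[a,a'],
\end{equation}
has a unique square integrable adapted solution, and $\sup_r\|Y_r\|_2\le C(1+\|(\xi,U)\|_{\mathcal H})$. If $(Y',Z')$ is the solution for $(\xi',U')$, then
\begin{equation}\label{stab}
\sup_{r\in[a,a']}\|Y_r-Y_r'\|_2^2+\int_a^{a'}\|Z_r-Z_r'\|_2^2\dd r\le C\,\|(\xi-\xi',U-U')\|_{\mathcal H}^2 .
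\end{equation}
The constants depend only on $T$ and the bounds in (A).

By uniqueness, $(Y^{t,x},Z^{t,x})$ is adapted to $(\sF_r^t)_{r\ge t}$, so $u_t(x):=Y_t^{t,x}$ is deterministic. We need two lemmas, whose proofs are in the Appendix. Both assume only (C), (A) and the polynomial growth of $g$. The first is the familiar Markov property of $Y$.

\begin{lem}\label{markov}
The functions $u_a$ are Borel, $\sup_a|u_a|$ has polynomial growth, and $Y_a^{t,x}=u_a(X_a^{t,x})$ a.s.\ for all $t\le a\le T$ and $x\in\R^d$.
\end{lem}

\begin{lem}\label{control}
Suppose that for some $L,q,\beta\ge0$,
\begin{equation}\label{ulip}
|u_a(x)-u_a(y)|\le L(T-a)^{-\beta}\rho_q(x,y),\qquad a\in[0,T),\quad x,y\in\R^d.
\end{equation}
Fix $(t,x)$. For almost every $r\in(t,T)$, the variable $Z_r^{t,x}$ is a.s.\ equal to a Borel function of $X_r^{t,x}$, and in operator norm
$$\|Z_r^{t,x}\|\le L(T-r)^{-\beta}(1+2|X_r^{t,x}|)^q\,\|\sigma(r,X_r^{t,x})\|\qquad\text{a.s.}$$
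\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
For $t\le a<a'\le T$ and $x,y\in\R^d$, put
$$R_{a,a'}^x=\int_a^{a'}f(r,\Theta_r^{t,x})\dd r,\qquad D(a)=\|Y_a^{t,x}-Y_a^{t,y}\|_2 .$$
By \eqref{BSDE} and Lemma \ref{markov},
\begin{equation}\label{split}
Y_a^{t,x}=\E_a u_{a'}(X_{a'}^{t,x})+\E_aR_{a,a'}^x .
\end{equation}
Apply \eqref{stab} on $[a,a']$ with the terminal values $Y_{a'}^{t,x}$ and $Y_{a'}^{t,y}$. Together with the Cauchy--Schwarz inequality in $r$, (A) and \eqref{lip}, it yields
\begin{equation}\label{small}
\|R_{a,a'}^x-R_{a,a'}^y\|_2\le C\sqrt{a'-a}\,\big(D(a')+\rho_N(x,y)\big).
\end{equation}

\medskip
\noindent\textit{Step 1: Claim: there are $C$ and $N$, independent of $t$, such that}
\begin{equation}\label{D}
D(a)\le C(T-a)^{-\beta}\rho_N(x,y),\qquad 0\le t\le a<T,\quad x,y\in\R^d.
\end{equation}
This step does not use (B2), and $t$ is arbitrary in it. Taking $t=a$ in \eqref{D} therefore gives \eqref{ulip}.

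In case (1), the claim is immediate from \eqref{stab} and \eqref{lip}. Consider case (2), and choose $w(z)=C(1+|z|^2)^N$ with $|u_{a'}|\le w$ for all $a'$. For $\psi\in C_c^\infty$ with $|\psi|\le w$, assumption (B1), \eqref{rate} and \eqref{mom} give
\begin{equation}\label{smooth}
|P_{a,a'}\psi(z)-P_{a,a'}\psi(z')|\le C(a'-a)^{-\beta}\rho_N(z,z').
\end{equation}
This extends to every Borel $\psi$ with $|\psi|\le w$ by dominated convergence. Indeed, for fixed $z,z'$, the function $\psi/w$ is the limit of $C_c^\infty$ functions bounded by $1$, almost everywhere for the sum of the laws of $X_{a'}^{a,z}$ and $X_{a'}^{a,z'}$.

The first term on the right of \eqref{split} equals $P_{a,a'}u_{a'}(X_a^{t,x})$. Hence \eqref{smooth}, \eqref{lip} and \eqref{small} provide $C_0$ and $N$ such that, with $\rho=\rho_N(x,y)$,
$$D(a)\le C_0(a'-a)^{-\beta}\rho+C_0\sqrt{a'-a}\,\big(D(a')+\rho\big),\qquad t\le a<a'<T.$$
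The number $S=\sup_{t\le a<T}(T-a)^\beta D(a)$ is finite, because $D$ is bounded. Fix $\theta\in(0,\frac12]$ with $2^\beta C_0\sqrt{\theta T}\le\frac12$, and take $a'=a+\theta(T-a)$. Since $T-a\le2(T-a')$, multiplying by $(T-a)^\beta$ and taking the supremum gives
$$S\le C_0\big(\theta^{-\beta}+T^{\beta+1/2}\big)\rho+\tfrac12S .$$
This proves \eqref{D}.

\medskip
From now on $t,s,x,v$ are those of the theorem, and constants may depend on $x$ and $v$. We write $M_r=M_r^{t,s}(x,v)$, $f_r=f(r,\Theta_r^{t,x})$ and
$$G_a=\E_s\big[Y_a^{t,x}M_a\big],\qquad s<a<T.$$

\noindent\textit{Step 2: Claim: $\nabla_vY_s^{t,x}$ exists in every $L^p$, $p<\infty$, and is the $L^1$ limit of $G_a$ as $a\downarrow s$.}

Let $Q_\ep=\ep^{-1}(Y_s^{t,x+\ep v}-Y_s^{t,x})$ for $\ep\in(0,1]$, and use \eqref{split} on the interval $[s,a]$. The function $u_a$ is continuous by \eqref{ulip}, so the first term has the derivative $G_a$ by Proposition \ref{forward}\,(1). The second term is controlled by \eqref{small} and \eqref{D}. Therefore
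$$\limsup_{\ep\downarrow0}\|Q_\ep-G_a\|_1\le C\sqrt{a-s}\,(T-a)^{-\beta}.$$
The right-hand side tends to $0$ as $a\downarrow s$. Thus $Q_\ep$ is Cauchy in $L^1$ as $\ep\downarrow0$, and $G_a$ converges to the same limit. By \eqref{lip} with $\phi=u_s$, the family $(Q_\ep)$ is bounded in every $L^k$, so it converges in every $L^p$.

\medskip
\noindent\textit{Step 3: Proof of \eqref{formula}.}

By Lemmas \ref{markov} and \ref{control}, for almost every $r$ the variable $f_r$ is a Borel function of $X_r^{t,x}$, and
\begin{equation}\label{fbound}
\|f_r\|_k\le C_k(T-r)^{-\beta},\qquad k\ge1.
\end{equation}
As $\beta<1$, the integral in $\xi=g(X_T^{t,x})+\int_a^Tf_r\dd r$ converges absolutely in $L^4$. Moreover, $\E_a\xi=Y_a^{t,x}$. By \eqref{holder}, the linear map $\zeta\mapsto\E_s[(\E_a\zeta)M_a]$ is bounded from $L^4$ to $L^1$. Applying it to $\xi$, and using \eqref{swap} for $g(X_T^{t,x})$ and for each $f_r$, we obtain
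\begin{equation}\label{Ga}
G_a=\E_s\big[g(X_T^{t,x})M_T\big]+\int_a^T\E_s[f_rM_r]\dd r .
\end{equation}
Now assume \eqref{int}. For $p\in[1,2)$, H\"older's inequality, \eqref{mom} and \eqref{fbound} give
$$\int_s^T\|f_rM_r\|_p\dd r\le C_p\int_s^T(T-r)^{-\beta}K(t,s,r,x)\dd r<\infty .$$
We may thus let $a\downarrow s$ in \eqref{Ga} and exchange $\E_s$ with the integral. By Step 2, the result is \eqref{formula}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (i) is Step 2 combined with \eqref{Ga}, neither of which uses \eqref{int}. For (ii), write $\E Y_s^{t,x}=\E u_s(X_s^{t,x})$, and apply \eqref{lin} and \eqref{Ga} with $(t,t,s)$ in place of $(t,s,a)$.
\end{proof}

\subsection{An example}

For stochastic Hamiltonian systems the weights are too singular for \eqref{int} when $s=t$, and this case is left out in \cite[Section 2.4]{FRZ}. Corollary \ref{cor}\,(i) has no such restriction. Here is the simplest instance.

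\begin{exa}
Let $d=2$, $m=1$, $\mathrm dX^{(1)}_r=X^{(2)}_r\dd r$ and $\mathrm dX^{(2)}_r=\mathrm dW_r$. With $h=r-t$, the vector $X_r^{t,x}$ is Gaussian with mean $A_hx$ and covariance $\Sigma_h$, where
$$A_h=\begin{pmatrix}1&h\\0&1\end{pmatrix},\qquad \Sigma_h=\begin{pmatrix}h^3/3&h^2/2\\h^2/2&h\end{pmatrix}.$$
Condition (C) is clear. Differentiating the density gives (B1) with $M_r^t=A_h^*\Sigma_h^{-1}(X_r^{t,x}-A_hx)$. This weight does not depend on $x$, and $\E|M_r^t|^2=12h^{-3}+4h^{-1}$. So for $s=t$, condition (B2) holds while \eqref{int} fails. Nevertheless, if $g$ is Lipschitz and (A) holds, then
$$\nabla_vu_t(x)=\E\big[g(X_T^{t,x})\langle M_T^t,v\rangle\big]+\lim_{a\downarrow t}\int_a^T\E\big[f(r,\Theta_r^{t,x})\langle M_r^t,v\rangle\big]\dd r .$$
\end{exa}

\section{Appendix: proofs of the two lemmas}

\subsection{Proof of Lemma \ref{markov}}

This is the standard partition argument. We include it because $b$, $\sigma$ and $g$ are only measurable.

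Consider \eqref{gen} on $[a,T]$, and let $\mathcal Y(\xi,U)=Y_a$. By \eqref{stab}, the map $\mathcal Y:\mathcal H\to L^2$ is Lipschitz. It is also local: if $(\xi,U)$ and $(\xi',U')$ agree on $B\in\sF_a$, then $Y_a=Y_a'$ on $B$. This follows from uniqueness, since $\one_B(Y',Z')+\one_{B^c}(Y,Z)$ solves the equation for $(\xi,U)$.

The map $\Lambda(y)=(g(X_T^{a,y}),X^{a,y})$ from $\R^d$ to $\mathcal H$ is Borel, by joint measurability and the separability of $\mathcal H$. Hence $u_a=\mathcal Y\circ\Lambda$ is Borel. The growth bound follows from $|u_a(y)|\le C(1+\|\Lambda(y)\|_{\mathcal H})$ and \eqref{mom}.

Given $\ep>0$, split $\R^d$ into countably many Borel sets $A_j$, with points $y_j\in A_j$, such that $\|\Lambda(y)-\Lambda(y_j)\|_{\mathcal H}\le\ep$ for $y\in A_j$. Put $\eta=X_a^{t,x}$ and $\Lambda_\ep=\sum_j\one_{A_j}(\eta)\Lambda(y_j)$. Since $\eta$ is independent of $\sF_T^a$, \eqref{flow} and Fubini's theorem give
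$$\big\|\Lambda_\ep-\big(g(X_T^{t,x}),X^{t,x}|_{[a,T]}\big)\big\|_{\mathcal H}\le\ep .$$
Thus $\|\mathcal Y(\Lambda_\ep)-Y_a^{t,x}\|_2\le C\ep$. By locality, $\mathcal Y(\Lambda_\ep)=\sum_j\one_{A_j}(\eta)u_a(y_j)$, which differs from $u_a(\eta)$ by at most $C\ep$. Letting $\ep\to0$ gives $Y_a^{t,x}=u_a(\eta)$. \qed

\subsection{Proof of Lemma \ref{control}}

We drop the superscripts, and write $b_\theta,\sigma_\theta,f_\theta$ for the coefficients evaluated along the solution. Apply Lebesgue's differentiation theorem to each path, and then Fubini's theorem. For almost every $r\in(t,T)$ we find that, a.s.\ as $h\downarrow0$,
$$\frac1h\int_r^{r+h}\big(\|\sigma_\theta-\sigma_r\|^2+\|Z_\theta-Z_r\|^2\big)\dd\theta+\frac1{\sqrt h}\int_r^{r+h}\big(|b_\theta|+|f_\theta|\big)\dd\theta\longrightarrow0 .$$
Fix such an $r$, and let $\xi_h=(W_{r+h}-W_r)/\sqrt h$. Stochastic integrals tend to $0$ in probability when their quadratic variations do. Hence, in probability,
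\begin{equation}\label{expand}
\frac{X_{r+h}-X_r}{\sqrt h}-\sigma_r\xi_h\longrightarrow0,\qquad \frac{Y_{r+h}-Y_r}{\sqrt h}-Z_r\xi_h\longrightarrow0 .
\end{equation}
Define the Borel functions
$$\Phi_h(y,w)=\frac{u_{r+h}\big(y+\sqrt h\,\sigma(r,y)w\big)-u_r(y)}{\sqrt h},\qquad y\in\R^d,\quad w\in\R^m .$$
By Lemma \ref{markov} and \eqref{ulip},
$$\Big|\Phi_h(X_r,\xi_h)-\frac{Y_{r+h}-Y_r}{\sqrt h}\Big|\le L(T-r-h)^{-\beta}\,\frac{\rho_q\big(X_r+\sqrt h\,\sigma_r\xi_h,\,X_{r+h}\big)}{\sqrt h}.$$
The right-hand side tends to $0$ in probability by the first limit in \eqref{expand}. By the second, $\Phi_h(X_r,\xi_h)-Z_r\xi_h\to0$ in probability.

For every $h$, the vector $\xi_h$ has the standard Gaussian law $\gamma$ and is independent of $(X_r,Z_r)$. The last limit therefore says that $\Phi_h(X_r,w)\to Z_rw$ in the measure $\P\otimes\gamma(\mathrm dw)$. Passing to a subsequence and using Fubini's theorem, we obtain $h_n\downarrow0$ and a set $\Gamma\subset\R^m$ with $\gamma(\Gamma)=1$ such that
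$$Z_rw=\lim_{n\to\infty}\Phi_{h_n}(X_r,w)\quad\text{a.s.},\qquad w\in\Gamma .$$
The set $\Gamma$ is dense, so it contains a basis of $\R^m$. Hence $Z_r$ is a.s.\ a Borel function of $X_r$. Finally, for $w,w'\in\Gamma$, applying \eqref{ulip} to $\Phi_{h_n}(X_r,w)-\Phi_{h_n}(X_r,w')$ and letting $n\to\infty$ gives
$$|Z_r(w-w')|\le L(T-r)^{-\beta}(1+2|X_r|)^q\,|\sigma_r(w-w')|\quad\text{a.s.}$$
Letting $w$ and $w'$ range over a countable dense subset of $\Gamma$ proves the bound. \qed

\end{document}
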